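\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sk}{\mathsf{s}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{Continuation past blowup for a vorticity model equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what happens after blowup in the Wunsch equation
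\[
\omega_t+u\omega_x+2\omega u_x=0,\qquad \omega=Hu_x,\qquad x\in S^1,
\]
the Euler-Arnold equation of the $\dot H^{1/2}$-metric on the diffeomorphisms of the circle. We prove that solutions of the viscous equation are bounded by $C/t$ in a H\"older norm and in the energy norm, where $C$ depends neither on the viscosity nor on the initial data. For every initial velocity of finite energy, a subsequence of the viscous solutions converges strongly in the energy space to a global weak solution, which is H\"older continuous in space at all positive times. Anomalous dissipation occurs for every nonzero initial velocity. We also show that no nonconstant geodesic can be continued for all time as a smooth family of monotone circle maps. The main tool is a monotonicity formula for a cubic functional.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The subject of this paper is the long-time behavior of the Wunsch equation
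\begin{equation}\label{main}
\omega_t+u\omega_x+2\omega u_x=0,\qquad \omega=Hu_x,\qquad x\in S^1=\RR/2\pi\ZZ,
\end{equation}
for a velocity $u$ of mean zero. Here $H$ is the Hilbert transform, $He^{ikx}=-i\sgn(k)e^{ikx}$, and we write $\Lambda=H\partial_x$. Equation \eqref{main} is the member $a=-\frac12$ of the family of Okamoto, Sakajo and Wunsch~\cite{OSW}, which adds transport to the Constantin-Lax-Majda model of vortex stretching~\cite{CLM}. Its smooth solutions conserve the energy
\[
E(u)=\int_{S^1}u\Lambda u\,dx=2\pi\sum_{k\in\ZZ}\abs{k}\abs{\hat u_k}^2,
\]
and their Lagrangian flows are the geodesics of the right-invariant metric that $E$ defines on $\Diff(S^1)/\Rot(S^1)$; see~\cite{Wun,EKW}. Bauer, Kolev and Preston~\cite{BKP} found close parallels between this geometry and that of a three-dimensional ideal fluid, and on these grounds proposed \eqref{main} as a model of the 3D Euler equation.

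We will treat \eqref{main} as a special case of
\begin{equation}\label{viscous}
\omega_t+u\omega_x+2\omega u_x=\nu\omega_{xx},\qquad \omega=\mu+Hu_x,\qquad \mu=\frac1{2\pi}\int_{S^1}u\,dx,
\end{equation}
with viscosity $\nu\ge0$. The mean $\mu$ is constant in time. For $\nu=0$ this is the $\mu$-Wunsch equation of~\cite{BKP}, the Euler-Arnold equation of the $\mu H^{1/2}$-metric on $\Diff(S^1)$.

Blowup was first proved by Castro and C\'ordoba~\cite{CC} for odd data on the line, and then in~\cite{BKP} for a larger class of data. Preston and Washabaugh~\cite{PW} showed that \emph{every} nonzero smooth solution of \eqref{main} blows up. A global theory must therefore be a theory of weak solutions. It was asked in~\cite{BKP} whether such a theory exists, and whether the geodesics continue as smooth maps of the circle. The neighboring Sobolev metrics suggest opposite answers, as discussed in~\cite{BHP}. At order zero one has the Burgers equation, whose entropy solutions form shocks and lose energy. At order one, the Camassa-Holm and Hunter-Saxton equations have continuous conservative solutions, and their flows continue as smooth monotone maps~\cite{McK,BC,Len}.

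To our knowledge no global existence result was available for \eqref{main}. The nonlinearity contains the energy density, so it is not weakly continuous on $H^{1/2}$, and the energy does not control $\norm{u}_{L^\infty}$. No analogue is known of the one-sided slope bound that Xin and Zhang~\cite{XZ} used for the Camassa-Holm equation. For the member $a=-1$ of the family, Silvestre and Vicol~\cite{SV} conjectured that vanishing viscosity limits become H\"older continuous, in analogy with Kolmogorov's theory of turbulence. Matsumoto and Sakajo~\cite{MS} observed turbulent cascades numerically for other negative values of $a$. Recent rigorous work on the family concerns regularity and the formation of singularities~\cite{HTW,HQS}, or a fixed positive dissipation~\cite{Chen,ALSS}.

\textbf{Contributions of the article:}
We show that the Wunsch equation loses energy, like the Burgers equation, but does so without forming shocks. Theorem~\ref{thm:uniform} provides absolute constants $\alpha>0$ and $C$ such that every smooth solution of \eqref{viscous}, for every $\nu\ge0$, satisfies
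\[
\norm{u(t)-\mu}_{C^\alpha}+\norm{Hu(t)}_{C^\alpha}+E(u(t))^{1/2}\le C\Big(\abs{\mu}+\frac1t\Big).
\]
When $\mu=0$ it follows that half of the initial energy is dissipated within a time of order $E(u_0)^{-1/2}$, however small $\nu>0$ is. Thus anomalous dissipation holds for all data, with no forcing.

In Section~\ref{sec:limit} we prove that the viscous solutions are strongly compact in the energy space. This gives a global weak solution of the Wunsch and $\mu$-Wunsch equations for every $u_0\in H^{1/2}(S^1)$, obeying the estimate above (Theorem~\ref{thm:limit}). In Section~\ref{sec:geodesics} we deduce that every geodesic continues for all time as a family of monotone maps. We also prove that no global continuation of a nonconstant $\dot H^{1/2}$-geodesic by monotone maps can be smooth, whichever weak solution is used. We do not prove uniqueness after blowup, and our exponent $\alpha$ is small.

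These results rest on a monotonicity formula, proved in Section~\ref{sec:monotone}. For a smooth solution of \eqref{main} and $v=Hu$, it reads
\[
\frac{d}{dt}\int_{S^1}v^2\Lambda v\,dx=\int_{S^1}D(D-2S)\,dx+\frac{E^2}{\pi},\qquad \int_{S^1}S^2\,dx\le\frac16\int_{S^1}D^2\,dx.
\]
Here $D\ge0$ is the energy density and $S$ is the mean-zero primitive of $u_x\omega$. The functional equals $2\int vD$, so it pairs one conserved density with the primitive of another. This idea comes from the interaction functionals of Varadhan, Tartar and Bony, which Golse and Perthame~\cite{GP} applied to scalar conservation laws. The formula yields regularity for the following reason. Concentrating a fixed amount of energy through $N$ dyadic scales would increase the functional by an amount of order $N$, whereas its size is only of order $\sqrt N$.

\section{Analytic background material}

\subsection{Two bilinear operators}

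We regard functions on $S^1$ as periodic functions on $\RR$. Integrals without a domain are over $\RR$, and $A\lesssim B$ means $A\le CB$ with an absolute constant. Let $\delta_hf(x)=f(x+h)-f(x)$. For functions that are bounded together with all their derivatives we set $\Lambda f=-\frac1\pi\,p.v.\int h^{-2}\delta_hf\,dh$. This agrees with $H\partial_x$ on functions of any period.

For functions $a,b$ of the variable $h$, let
\[
\sd(a,b)=\frac1{2\pi}\int\frac{a(h)b(h)}{h^2}\,dh,\qquad
\sk(a,b)=-\frac1\pi\int_0^\infty\!\!\int_0^\infty\frac{a(p)b(-q)+b(p)a(-q)}{(p+q)^3}\,dp\,dq.
\]
Since $pq/(p+q)^3\le 1/(4(p+q))$, Hilbert's inequality gives
\begin{equation}\label{sbound}
\abs{\sk(a,b)}\le2\,\sd(a,a)^{1/2}\,\sd(b,b)^{1/2}.
\end{equation}
Taking $a(h)=\delta_hf(x)$ and $b(h)=\delta_hg(x)$, we define
\[
D(f,g)(x)=\sd(a,b),\qquad S(f,g)(x)=\sk(a,b),\qquad D[f]=D(f,f),\qquad S[f]=S(f,f).
\]

\begin{lemma}\label{lem:identities}
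We have $2D(f,g)=f\Lambda g+g\Lambda f-\Lambda(fg)$. On the pair $(e^{ikx},e^{ilx})$ the operators $D$ and $S$ give $e^{i(k+l)x}$ multiplied respectively by
\begin{equation}\label{symbols}
\min(\abs k,\abs l)\,\mathbf 1_{kl<0}\qquad\text{and}\qquad-\frac{\abs{kl}}{\abs k+\abs l}\,\mathbf 1_{kl>0}.
\end{equation}
If $f$ and $g$ have a common period, then
\begin{gather*}
D(Hf,Hg)=D(f,g),\qquad D(f,Hf)=0,\qquad S(Hf,Hg)=-S(f,g),\\
2\partial_xS(f,g)=-f_x\Lambda g-g_x\Lambda f,\qquad 2\Lambda S(f,g)=f_xg_x-\Lambda f\,\Lambda g.
\end{gather*}
\end{lemma}

\begin{proof}
The first formula follows by expanding $\delta_h(fg)$, and it gives the symbol of $D$. Inserting $2(p+q)^{-3}=\int_0^\infty y^2e^{-y(p+q)}dy$, we find that for $kl\neq0$ the symbol of $S$ is
\[
-\frac{kl}{2\pi}\int\frac{dy}{(y-ik)(y+il)},
\]
which is evaluated by residues. The remaining identities are read off from \eqref{symbols}.
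\end{proof}

In particular $\int_{S^1}D[f]=E(f)$ and $\int_{S^1}S[f]=0$. By \eqref{sbound}, both $D$ and $S$ extend to bounded bilinear maps from $H^{1/2}(S^1)$ to $L^1(S^1)$. We will also use a version of the pointwise lower bound of Constantin and Vicol~\cite{CV}.

\begin{lemma}\label{lem:CV}
For every $\ell>0$ we have $\abs{f_x}\lesssim\ell^{-1}\abs{\delta_\ell f}+\ell^{1/2}D[f_x]^{1/2}$. Consequently $\abs{f_x}^3\lesssim\norm f_{L^\infty}D[f_x]$.
\end{lemma}

\begin{proof}
Apply the Cauchy-Schwarz inequality to $\ell f_x=\delta_\ell f-\int_0^\ell\delta_hf_x\,dh$, and then optimize in $\ell$.
\end{proof}

\subsection{The velocity form of the equation}

Let $u$ be a smooth solution of \eqref{viscous} and let $v=Hu$, so that $v_x=\Lambda u$ and $u_x=-\Lambda v$. We abbreviate
\[
D=D[u]=D[v],\qquad S=S[v]=-S[u],\qquad \Gamma=D[u_x]=D[v_x].
\]
Since $S_x=u_xv_x$, integrating \eqref{viscous} once in $x$ gives
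\begin{equation}\label{veq}
v_t+uv_x+S+2\mu u=\nu v_{xx}+c(t).
\end{equation}
Applying $-H$ and using $uv_x=D+\frac12\Lambda(u^2)$, we obtain
\begin{equation}\label{ueq}
u_t=\cF(u)+2\mu Hu+\nu u_{xx},\qquad \cF(u)=-\tfrac12(u^2)_x+H\big(D[u]-S[u]\big).
\end{equation}
The map $\cF$ is continuous from $H^{1/2}(S^1)$ to $H^{-1}(S^1)$. A \emph{weak solution} is a weakly continuous curve in $H^{1/2}(S^1)$, with mean $\mu$, which satisfies \eqref{ueq} with $\nu=0$ in the sense of distributions.

For smooth $u$ we have $\Lambda\cF(u)=-u\Lambda u_x-2u_x\Lambda u$, and so $\int_{S^1}\cF(u)\Lambda u=0$. Hence smooth solutions satisfy
\begin{equation}\label{energy}
\frac d{dt}E(u)=-2\nu E(u_x).
\end{equation}

For global arguments we use the rotating frame $v(t,x)=Hu(t,x+\mu t)$, in which
\begin{equation}\label{vglobal}
v_t=\cQ(v)+2\mu Hv+\nu v_{xx}+\frac{E(v)}{2\pi},
\end{equation}
where
\[
\cQ(v)=(Hv)v_x-S[v]=-\tfrac12\Lambda\big((Hv)^2\big)-D[v]-S[v].
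\]
With the second expression for $\cQ$, equation \eqref{vglobal} also holds for weak solutions.

For local arguments we need more freedom. A \emph{solution pair} with parameters $\mu\in\RR$ and $\nu\ge0$ consists of smooth functions $u,v$, of some period $2L$ in $x$, which satisfy $u_x=-\Lambda v$ and \eqref{veq} for some function $c(t)$. Their means are unrestricted, and \eqref{ueq} holds up to a function of $t$. The class of solution pairs is preserved by
\begin{itemize}
\item adding a function of $t$ to $v$;
\item the change of frame $\big(u(t,x+X(t))-\dot X(t),\ v(t,x+X(t))\big)$;
\item the scaling $\lambda^{-1}(u,v)(\ell t/\lambda,\ell x)$, which replaces $(L,\mu,\nu)$ by $(L/\ell,\ \mu\ell/\lambda,\ \nu/(\lambda\ell))$.
\end{itemize}

\subsection{Well-posedness with viscosity}

\begin{lemma}
For $\nu>0$ and smooth initial data, equation \eqref{viscous} has a unique global smooth solution.
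\end{lemma}

\begin{proof}
The symbol of the symmetric bilinear form associated with $\cF$ is $O(\abs k+\abs l)$. Thus for $m\ge1$,
\[
\norm{\cF(f,g)}_{H^{m-1}}\le C_m\big(\norm{\hat f}_{\ell^1}\norm g_{H^m}+\norm{\hat g}_{\ell^1}\norm f_{H^m}\big).
\]
The heat semigroup maps $H^{m-1}$ to $H^m$ with norm $O(t^{-1/2})$ for small $t$, so Picard iteration gives a unique local solution. The same bound gives
\[
\frac d{dt}\norm u_{H^m}^2\le C_{m,\nu}\big(1+\norm{\hat u}_{\ell^1}^2\big)\norm u_{H^m}^2.
\]
Finally $\norm{\hat u}_{\ell^1}^2\lesssim\mu^2+E(u_x)$ is integrable on bounded time intervals by \eqref{energy}.
\end{proof}

\section{A monotonicity formula}\label{sec:monotone}

\subsection{The local energy balance}

We begin with the flux of the energy density $D$. With $a(h)=\delta_hu(x)$, define $K(x)=\frac23\sd(a,a^2)-\sk(a,a^2)$. The inequality $\abs{a(p)}a(-q)^2\le\abs{a(p)}^3+\abs{a(-q)}^3$ shows that
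\begin{equation}\label{Kbound}
\abs{K}\lesssim\int\frac{\abs{\delta_hu}^3}{h^2}\,dh.
\end{equation}

\begin{proposition}\label{prop:localenergy}
Let $(u,v)$ be a solution pair, and let $\phi(t,x)$ be smooth with $\phi,\phi_t,\phi_x,\phi_{xx}=O(x^{-2})$ as $\abs x\to\infty$. Then
\begin{equation}\label{localenergy}
\frac d{dt}\int\phi D+2\nu\int\phi\Gamma=\int(\phi_t+\nu\phi_{xx})D+F[\phi],
\end{equation}
where
\[
F[\phi]=\int\phi_x(uD+K)+2\int(D+S)\,D(v,\phi).
\]
\end{proposition}

\begin{proof}
Put $G=D+S$. By \eqref{ueq} and Lemma~\ref{lem:identities},
\[
D_t=2D(u,u_t)=-2D(u,uu_x)-2D(v,G)+\nu D_{xx}-2\nu\Gamma.
\]
The symmetry of $\Lambda$ gives $\int\phi D(v,G)+\int G\,D(v,\phi)=\int\phi G\Lambda v$, and therefore
\[
-2\int\phi D(v,G)=2\int G\,D(v,\phi)+2\int\phi u_xG.
\]
From $\delta_h(uu_x)=ua_x+u_xa+aa_x$ we get $2D(u,uu_x)=uD_x+2u_xD+\frac23\partial_x\sd(a,a^2)$. Also $\sk(a,a^2)=S(u,u^2)-2uS[u]$, so Lemma~\ref{lem:identities} gives
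\[
\partial_x\sk(a,a^2)=u_x\big(u\Lambda u-\tfrac12\Lambda(u^2)\big)-2u_xS[u]=u_x(D+2S).
\]
Hence $-2D(u,uu_x)+2u_xG=-\partial_x(uD+K)$, and \eqref{localenergy} follows by integration by parts.
\end{proof}

\subsection{The cubic functional}

The $L^2$ gradient of the functional $\int\phi v^2\Lambda v$ is
\[
\Theta_\phi=2\phi v\Lambda v+\Lambda(\phi v^2).
\]
We compute its pairing with the nonlinear and viscous terms of \eqref{veq}. Write $[\Lambda,\phi]f=\Lambda(\phi f)-\phi\Lambda f$.

\begin{proposition}\label{prop:cubic}
Let $u,v$ be smooth periodic functions with $u_x=-\Lambda v$, and let $\phi\in C_c^\infty(\RR)$. Then
\begin{align}
-\int\Theta_\phi\,(uv_x+S)&=\int\phi D(D-2S)+\mathcal R_\phi,\label{cubic}\\
\int\Theta_\phi\,v_{xx}&=-4\int\phi\,(v\Gamma+v_x^2\Lambda v)+\int\phi_{xx}v^2\Lambda v-2\int v_x^2\,[\Lambda,\phi]v,\label{cubicvisc}
\end{align}
where
\[
\mathcal R_\phi=\int(S-D)\,[\Lambda,\phi](v^2)-\frac12\int S[v^2]\,\Lambda\phi+\int\phi_xuv^2\Lambda v.
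\]
Both identities also hold for $\phi\equiv1$, with integrals over one period. In that case only the first term on each right side remains.
\end{proposition}

\begin{proof}
Since $uv_x=D+\frac12\Lambda(u^2)$ and $\Lambda^2=-\partial_x^2$, we have
\[
-\int\Theta_\phi\,uv_x=2\int\phi uvu_xv_x-\int D\Lambda(\phi v^2)-\int uu_x(\phi v^2)_x
=-\int D\Lambda(\phi v^2)+\int\phi_xuv^2\Lambda v.
\]
Next, $\Theta_\phi=2\phi D+2\Lambda(\phi v^2)-[\Lambda,\phi](v^2)$, and Lemma~\ref{lem:identities} gives
\[
2v^2\Lambda S=(vv_x)^2-\big(D+\tfrac12\Lambda(v^2)\big)^2=\tfrac12\Lambda S[v^2]-D^2-D\Lambda(v^2).
\]
Therefore
\[
-\int\Theta_\phi S=\int\phi\big(D^2-2DS+D\Lambda(v^2)\big)-\frac12\int S[v^2]\Lambda\phi+\int S\,[\Lambda,\phi](v^2).
\]
Adding the two expressions gives \eqref{cubic}. For \eqref{cubicvisc}, write
\[
\int\Theta_\phi v_{xx}=\int\phi\big((v^2\Lambda v)_{xx}-2v_x^2\Lambda v-4vv_x\Lambda v_x\big)
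\]
and substitute $v_x\Lambda v_x=\Gamma+\frac12\Lambda(v_x^2)$. The same computations apply to $\phi\equiv1$ on a period.
\end{proof}

The pointwise bound \eqref{sbound} gives no sign for $D(D-2S)$. Positivity comes from the next inequality, in which any constant below $\frac14$ would serve.

\begin{theorem}\label{thm:sixth}
If $f$ is a real function in $C_c^\infty(\RR)$, then $\int S[f]^2\le\frac16\int D[f]^2$. The same holds for $f\in C^\infty(S^1)$, with integrals over $S^1$.
\end{theorem}

\begin{proof}
Write $f(x)=\int a(k)e^{ikx}dk$ and $b_n(k)=a(k)a(n-k)$. By \eqref{symbols} and Plancherel's theorem,
\begin{align*}
\int S[f]^2&=4\pi\int_0^\infty\bigg|\int_0^n\frac{k(n-k)}n\,b_n(k)\,dk\bigg|^2dn,\\
\int D[f]^2&=8\pi\int_0^\infty\!\!\int_0^n\!\!\int_0^n\min(k,m)\min(n-k,n-m)\,b_n(k)\overline{b_n(m)}\,dk\,dm\,dn.
\end{align*}
Fix $n$, and let $\beta_k(y)=\mathbf 1_{y<k}-k/n$ on $[0,n]$. Then
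\[
\min(k,m)\min(n-k,n-m)=n\int_0^n\beta_k\beta_m\,dy,\qquad\frac{k(n-k)}n=\int_0^n\Big(1-\frac{2y}n\Big)\beta_k\,dy.
\]
Set $Z(y)=\int_0^n\beta_k(y)b_n(k)\,dk$. The inner double integral in the formula for $D$ equals $n\norm Z_{L^2}^2$. The squared modulus in the formula for $S$ is at most $\frac n3\norm Z_{L^2}^2$, because $\int_0^n(1-2y/n)^2dy=n/3$. This proves the inequality. On the circle, replace the integrals over $k,m,n$ by sums.
\end{proof}

We collect the consequences on the circle. For $f\in C^\infty(S^1)$ let
\[
I(f)=\int_{S^1}f^2\Lambda f=2\int_{S^1}fD[f],\qquad\Theta(f)=2f\Lambda f+\Lambda(f^2)=2D[f]+2\Lambda(f^2),
\]
so that $\Theta$ is the gradient of $I$.

\begin{corollary}\label{cor:monotone}
Let $f\in C^\infty(S^1)$ and $m=\norm f_{L^\infty}+\norm{Hf}_{L^\infty}$. Then
\begin{gather*}
\int_{S^1}\Theta(f)\cQ(f)\ge\frac16\int_{S^1}D[f]^2,\qquad\int_{S^1}\Theta(f)=2E(f),\\
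\abs{I(f)}+\Big|\int_{S^1}\Theta(f)Hf\Big|\lesssim mE(f),\qquad\Big|\int_{S^1}\Theta(f)f_{xx}\Big|\lesssim mE(f_x).
\end{gather*}
\end{corollary}

\begin{proof}
The first inequality follows from \eqref{cubic} with $(u,v)=(-Hf,f)$ and from Theorem~\ref{thm:sixth}, since $1-2/\sqrt6>\frac16$. The last follows from \eqref{cubicvisc} and from Lemma~\ref{lem:CV}, applied to $f$ and $Hf$. The others are immediate, because $\Lambda(f^2)$ is orthogonal to $1$ and to $Hf$.
\end{proof}

\section{H\"older regularity and decay}\label{sec:holder}

We measure regularity by the rate at which the energy in an interval $B_r(x)=(x-r,x+r)$ decays with $r$. We write $B_r=B_r(0)$, and $f_B$ for the mean of $f$ over $B$. Let $N\ge8$ be an integer and set
\[
\alpha=1/N,\qquad\theta=2^{-4N}.
\]
Until $N$ is fixed in Proposition~\ref{prop:improve}, \emph{all implied constants are independent of $N$}.

\subsection{Bounds in terms of the local energy}

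\begin{lemma}\label{lem:osc}
Let $f$ be smooth with period $2L\ge2$, and suppose that
\begin{equation}\label{morrey}
\int_{B_r(x)}D[f]\le r^{2\alpha}\qquad\text{for all }x\in\RR\text{ and }0<r\le L.
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(a)] $r^{-1}\int_{B_r(x)}\abs{f-f_{B_r(x)}}^4\lesssim r^{4\alpha}$ for all $x$ and all $r>0$.
\item[(b)] $\abs{\delta_hf}\lesssim\sqrt N\abs h^\alpha$ for all $h$.
\item[(c)] $\int(1+\abs x/r)^{-3/2}D[f]\,dx\lesssim1$ for $0<r\le1$.
\item[(d)] $\abs{f_x}^3\lesssim\sqrt N\,D[f_x]+N^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le L$, part (a) is the rescaled Sobolev-Poincar\'e inequality for the embedding $H^{1/2}\subset L^4$ on an interval. For $r>L$ it follows by periodicity.

For (b), fix $x$ and $r\le L$. Let $U_j=B_{2^{-j}r}(x)$ and $e_j=\abs{f_{U_j}-f_{U_{j+1}}}$. Then
\[
e_j^2\lesssim\abs{U_j}^{-2}\int_{U_j\setminus U_{j+1}}\int_{U_{j+1}}\abs{f(y)-f(z)}^2\,dy\,dz\lesssim\int_{U_j\setminus U_{j+1}}D[f].
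\]
The sets on the right are disjoint, so $\sum_{j\ge iN}e_j^2\lesssim4^{-i}r^{2\alpha}$ for $i\geq0$. Applying the Cauchy-Schwarz inequality to each block of $N$ consecutive indices gives $\abs{f(x)-f_{B_r(x)}}\le\sum_je_j\lesssim\sqrt Nr^\alpha$. If $r=2\abs h\le L$, then by (a) the means over $B_r(x)$ and $B_r(x+h)$ differ by $O(r^\alpha)$. This proves (b) for $\abs h\le L/2$, and periodicity gives the rest.

Part (c) follows by covering $\RR$ with intervals of radius $r$. Part (d) follows from (b) and Lemma~\ref{lem:CV} with $\ell=\min\{1,(N/D[f_x])^{1/3}\}$.
\end{proof}

\subsection{Decay of the local energy}

\begin{proposition}\label{prop:improve}
The following holds if $N$ is a sufficiently large absolute constant. Let $(u,v)$ be a solution pair on $[-1,0]\times\RR$ with $L\ge1$, $\abs\mu\le1$ and $\nu\ge0$. If $u(t)$ satisfies \eqref{morrey} for every $t\in[-1,0]$, then
\[
\int_{B_\theta(x_0)}D(0,x)\,dx\le\frac14\,\theta^{2\alpha}\qquad\text{for every }x_0.
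\]
\end{proposition}

\begin{proof}
The right side equals $2^{-10}$ for every $N$. It therefore suffices to show that the left side, which we call $\mathcal E$, is $O(N^{-1/8})$. Lemma~\ref{lem:osc} applies to both $u$ and $v$, at each time and in every frame. As in the work of Caffarelli and Vasseur~\cite{CaV}, we remove the drift by working in moving frames.

Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$, and let $w(x)=(1+x^2)^{-1}$. By following the particle trajectory through $(0,x_0)$ and adding a function of $t$ to $v$, we may assume that
\[
x_0=0,\qquad u(t,0)=0,\qquad\int\chi^4v=0.
\]
Lemma~\ref{lem:osc} then gives
\begin{equation}\label{sizes}
\abs u\lesssim\sqrt N\abs x^\alpha,\qquad\abs v\lesssim\sqrt N(1+\abs x)^\alpha,\qquad\norm v_{L^4(B_1)}\lesssim1.
\end{equation}

\smallskip\noindent\textbf{Step 1. A rough bound for the flux.}
Let $\phi(x)=\psi(x/\rho)$, where $0<\rho\le1$ and $\abs\psi+\abs{\psi'}\lesssim w$. By \eqref{Kbound} and Lemma~\ref{lem:osc}(b) we have $\abs K\lesssim\sqrt ND+N^{3/2}$. Splitting the integral at $\abs h=1$ shows that $\int\abs h^{\alpha-2}\abs{\delta_h\psi(x)}\,dh\lesssim N(1+\abs x)^{\alpha-2}$. Thus
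\[
\abs{u\phi_x}+\abs{D(v,\phi)}\lesssim N^{3/2}\rho^{-1}(1+\abs x/\rho)^{\alpha-2}.
\]
Since $\abs S\le2D$, Lemma~\ref{lem:osc}(c) yields
\begin{equation}\label{rough}
\abs{F[\phi]}\lesssim N^{3/2}\rho^{-1}.
\end{equation}

\smallskip\noindent\textbf{Step 2. Large viscosity.}
Suppose that $\nu\ge2^{-2N}$, and let $T=2^N\theta^2/\nu\le2^{-N}\theta$. On $[-T,0]$ set
\[
\rho(t)=(\theta^2+\nu\abs t)^{1/2}\le1,\qquad\phi(t,x)=\frac\theta\rho\,e^{-x^2/(4\rho^2)}.
\]
Then $\phi_t+\nu\phi_{xx}=0$. From \eqref{localenergy}, \eqref{rough} and Lemma~\ref{lem:osc}(c) we get
\[
\mathcal E\lesssim\frac\theta{\rho(-T)}+\frac{N^{3/2}T}\theta\le2^{-N/2}+N^{3/2}2^{-N},
\]
as required. From now on we set $\tau=2^{-N}$ and assume that $\nu\le\tau^2$.

\smallskip\noindent\textbf{Step 3. The local dissipation.}
Apply \eqref{localenergy} and \eqref{rough} with $\phi=w$ on $[-\tau,0]$. This gives the first of the bounds
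\begin{equation}\label{dissipation}
\nu\int_{-\tau}^0\!\int w\Gamma\lesssim1,\qquad\nu\int_{-\tau}^0\!\int w\big(\abs{u_x}^3+\abs{v_x}^3\big)\lesssim\sqrt N,\qquad\nu\int_{-\tau}^0\!\int wv_x^2\lesssim N^{1/3}\tau.
\end{equation}
The second follows from Lemma~\ref{lem:osc}(d). The third follows from the second by H\"older's inequality, since $(\nu\tau)^{1/3}\le\tau$.

\smallskip\noindent\textbf{Step 4. The localized monotonicity formula.}
Let $Y(t)=\norm{D(t)}_{L^2(B_{1/2})}$. We claim that
\begin{equation}\label{morawetz}
\int_{-\tau}^0Y^2\,dt\lesssim\sqrt N.
\end{equation}
Take $\phi=\chi^4$. By \eqref{veq} and \eqref{cubic},
\begin{equation}\label{Idot}
\frac d{dt}\int\phi v^2\Lambda v=\int\phi D(D-2S)+\mathcal R_\phi+\int\Theta_\phi(c-2\mu u)+\nu\int\Theta_\phi v_{xx}.
\end{equation}
Because $\tau$ is exponentially small, any term on the right that is bounded by a power of $N$ is harmless.

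We first bound integrals of the form $\int\zeta\Lambda f$, where $f\in\{u,v\}$ and $\zeta$ is supported in $B_1$. Such an integral equals $\int D(\zeta,f)$. In this double integral at least one of the two points lies in $B_1$, so it is bounded by $2\int_{B_1}D[\zeta]^{1/2}D^{1/2}$. Let $\zeta=\zeta_0P$, where $\zeta_0\in\{\phi,\phi_x,\phi_{xx}\}$ and $P$ is a monomial in $u,v$ of degree $1\le k\le3$. The formula $\delta_h\zeta=\zeta_0(\cdot+h)\delta_hP+P\delta_h\zeta_0$ and \eqref{sizes} give $D[\zeta]\lesssim N^{k-1}D+P^2$ on $B_1$. Hence
\begin{equation}\label{monomial}
\Big|\int\zeta_0P\Lambda f\Big|\lesssim N^{(k-1)/2}+\norm P_{L^2(B_1)}\lesssim N^{k/2}.
\end{equation}
For $P=v^2$, the middle expression and the $L^4$ bound in \eqref{sizes} give the sharper estimate
\begin{equation}\label{endpoint}
\Big|\int\phi v^2\Lambda v\Big|\lesssim\sqrt N.
\end{equation}
Integrating \eqref{veq} against $\phi$, and using $\int\phi v=0$ and \eqref{monomial}, we find $\abs c\lesssim\sqrt N$. Consequently
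\[
\int\Theta_\phi(c-2\mu u)=2\int\phi v(c-2\mu u)\Lambda v-2\mu\int\phi v^2\Lambda u=O(N).
\]

Next we have $\abs{[\Lambda,\phi](v^k)}\lesssim N^2w$ for $k=1,2$. For $\abs x\ge2$ this is clear, since the commutator equals $\Lambda(\phi v^k)$ there. For $\abs x\le2$ it follows from $[\Lambda,\phi](v^k)=v^k\Lambda\phi-2D(\phi,v^k)$ and $\abs{\delta_h(v^k)}\lesssim N\abs h^\alpha(1+\abs h)^\alpha$. We also have $\abs{\Lambda\phi}\lesssim w$ and
\[
\abs{S[v^2]}\lesssim v^2D+\int\frac{(\delta_hv)^4}{h^2}\,dh\lesssim N(1+\abs x)^{2\alpha}D+N^2.
\]
With Lemma~\ref{lem:osc}(c) and \eqref{monomial}, these bounds give $\mathcal R_\phi=O(N^2)$. With \eqref{cubicvisc}, \eqref{sizes} and \eqref{dissipation} they give
\[
\nu\int_{-\tau}^0\Big|\int\Theta_\phi v_{xx}\Big|\,dt\lesssim\sqrt N+N^3\tau\lesssim\sqrt N.
\]

It remains to bound the main term of \eqref{Idot} from below. Write $\delta_h(\chi v)=\chi\,\delta_hv+b(h)$, where $b(h)=v(x+h)\delta_h\chi(x)$. By \eqref{sizes} we have $\sd(b,b)\lesssim Nw$. Hence \eqref{sbound} gives
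\[
\abs{D[\chi v]-\chi^2D}+\abs{S[\chi v]-\chi^2S}\lesssim\sqrt N\chi D^{1/2}+Nw,
\]
and the right side is $O(N)$ in $L^2(\RR)$. Theorem~\ref{thm:sixth}, applied to $\chi v$, shows that $\norm{\chi^2S}_{L^2}\le6^{-1/2}\norm{\chi^2D}_{L^2}+O(N)$. Thus
\[
\int\phi D(D-2S)\ge\frac16\int\phi D^2-O(N^2).
\]
Integrating \eqref{Idot} over $[-\tau,0]$ and using \eqref{endpoint}, we obtain \eqref{morawetz}.

\smallskip\noindent\textbf{Step 5. The energy at an intermediate scale.}
Let $r=2^{-j}$ with $N<j\le2N$, so that $\nu\le r\le\tau$ and $\theta\le r/2$. We claim that
\begin{equation}\label{onescale}
\mathcal E\lesssim m_j+m_j^{1/2}+\sqrt Nr^2,\qquad\text{where }m_j=r^{-1/2}\int_{-r}^0Y\,dt.
\end{equation}
Solve $\dot X=u_{B_{2r}(X)}$ on $[-r,0]$ with $X(0)=0$. By \eqref{sizes} we have $\abs X\lesssim\sqrt Nr$, so $\abs X\le\frac14$ when $N$ is large. For the rest of this step we use the frame that moves with $X$, keeping the function $Y$ as already defined. In this frame $u_{B_{2r}}=0$ and $\norm D_{L^2(B_{1/4})}\le Y$. Setting $e=r^{1/2}Y$, we get from Lemma~\ref{lem:osc}(a)
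\begin{equation}\label{near}
\int_{B_{2r}}(1+\abs u)D\lesssim e,\qquad\frac1{2^kr}\int_{B_{2^kr}}u^4\lesssim k^42^{4\alpha k}\quad(k\ge1).
\end{equation}

We now estimate $F[\phi]$ for $\phi=\chi(x/r)$. By \eqref{Kbound},
\[
\int_{B_r}\abs K\lesssim\int_{B_r}\int\frac{\abs{u(x)-u(z)}^3}{(x-z)^2}\,dz\,dx.
\]
In the part where $z\in B_{2r}$ we bound one factor by $\abs{u(x)}+\abs{u(z)}$, so that this part is $O(e)$. By the Cauchy-Schwarz inequality and \eqref{near}, the other part is at most a constant times
\[
\Big(\int_{B_r}D\Big)^{1/2}\bigg(\int_{B_r}\int_{\abs z>2r}\frac{u(x)^4+u(z)^4}{z^2}\,dz\,dx\bigg)^{1/2}\lesssim e^{1/2}.
\]
Since $D[\phi]\lesssim r^{-1}(1+\abs x/r)^{-2}$, Lemma~\ref{lem:osc}(c) gives
\[
\int_{B_{1/4}}D\,\abs{D(v,\phi)}\le\int_{B_{1/4}}D^{3/2}D[\phi]^{1/2}\le Y\Big(\int D\cdot D[\phi]\Big)^{1/2}\lesssim\frac er.
\]
Outside $B_{1/4}$ we have $\abs{D(v,\phi)}\lesssim\sqrt Nr\abs x^{\alpha-2}$, so that region contributes $O(\sqrt Nr)$. Altogether,
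\[
\abs{F[\phi]}\lesssim r^{-1}(e+e^{1/2})+\sqrt Nr.
\]
Apply \eqref{localenergy} on $[-r,0]$ with the weight $\chi(t/r)\chi(x/r)$, which vanishes at $t=-r$. As $\nu\le r$, the first term on the right of \eqref{localenergy} is $O(e/r)$. Since $m_j$ is the mean of $e$ over $[-r,0]$, this proves \eqref{onescale}.

\smallskip\noindent\textbf{Step 6. The choice of scale.}
Summing a geometric series and using \eqref{morawetz}, we find
\[
\sum_{j=N+1}^{2N}m_j\lesssim\int_{-\tau}^0\frac{Y(t)\,dt}{(\abs t+\tau^2)^{1/2}}\lesssim N^{1/4}N^{1/2}.
\]
Hence $m_j\lesssim N^{-1/4}$ for some $j$, and \eqref{onescale} gives $\mathcal E\lesssim N^{-1/8}$.
\end{proof}

\subsection{The uniform estimates}

From now on $N$ is fixed as in Proposition~\ref{prop:improve}, and implied constants may depend on it.

\begin{theorem}\label{thm:uniform}
There are absolute constants $\alpha>0$ and $C$ with the following property. Let $\nu\ge0$, let $u$ be a smooth solution of \eqref{viscous} on $[0,T]$, and set $\kappa(t)=\abs\mu+1/t$. Then for $0<t\le t'\le T$,
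\begin{gather}
\norm{u(t)-\mu}_{C^\alpha}+\norm{Hu(t)}_{C^\alpha}+E(u(t))^{1/2}\le C\kappa(t),\label{uniform}\\
\int_t^{t'}\!\!\int_{S^1}D[u]^2\le C\kappa(t)^3\big(1+\abs\mu(t'-t)\big).\label{spacetime}
\end{gather}
\end{theorem}

\begin{proof}
Write $E(t)=E(u(t))$, which is nonincreasing, and define
\[
M(t)^2=\sup_{x\in\RR,\ 0<r\le\pi}r^{-2\alpha}\int_{B_r(x)}D[u(t)].
\]
The function $M$ is bounded on $[0,T]$. By Lemma~\ref{lem:osc}(b), the left side of \eqref{uniform} is $O(M(t))$.

Suppose that $A>0$, that $A\ge\pi\abs\mu$, and that $M\le A$ on $[t_0-\pi/A,t_0]\subset[0,T]$. For each $0<\ell\le\pi$, rescale the solution about $t_0$ with length $\ell$ and amplitude $\lambda=A\ell^\alpha$. The resulting pair satisfies the hypotheses of Proposition~\ref{prop:improve}, which controls the radius $r=\theta\ell$. For the remaining radii $r\ge\theta\pi$ we have $r^{-\alpha}\le16$. Therefore
\begin{equation}\label{halving}
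M(t_0)\le\max\big\{\tfrac12A,\ 16E(t_0)^{1/2}\big\}.
\end{equation}
Let $W$ be the supremum of $M(t)/(E(0)^{1/2}+\kappa(t))$ over $(0,T]$, and suppose that $W>16$. For any $t_0$, the number $A=\frac43W(E(0)^{1/2}+\kappa(t_0))$ satisfies $\pi/A\le t_0/4$ and meets the conditions above. Then \eqref{halving} gives $W\le\max\{\frac23W,16\}$, a contradiction. Since we may start at any time, we have shown that
\begin{equation}\label{Mbound}
M(t)\le16\big(E(t_1)^{1/2}+\kappa(t-t_1)\big)\qquad\text{for }0\le t_1<t.
\end{equation}

Now differentiate $I(v)$ along \eqref{vglobal}. Corollary~\ref{cor:monotone} and \eqref{energy} give
\begin{equation}\label{globalmorawetz}
\int_t^{t'}\!\!\int_{S^1}D^2\lesssim\Big(\sup_{[t,t']}M\Big)E(t)\big(1+\abs\mu(t'-t)\big).
\end{equation}
Let $V$ be the supremum of $E/\kappa^2$ over $(0,T]$, which is finite. Fix $t$, and put $\kappa=\kappa(t)$ and $\sigma=1/(4\kappa)\le t/4$. Then $E(t-2\sigma)\le4V\kappa^2$, so \eqref{Mbound} gives $M\lesssim(V^{1/2}+1)\kappa$ on $[t-\sigma,t]$. By \eqref{globalmorawetz},
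\[
\sigma E(t)^2\le2\pi\int_{t-\sigma}^t\int_{S^1}D^2\lesssim(V^{1/2}+1)V\kappa^3.
\]
Taking the supremum over $t$ yields $V^2\lesssim V^{3/2}+V$, so $V\lesssim1$. Now \eqref{Mbound} with $t_1=t/2$ gives $M\lesssim\kappa$. This proves \eqref{uniform}, and \eqref{spacetime} follows from \eqref{globalmorawetz}.
\end{proof}

\begin{corollary}[Anomalous dissipation]
For every $\nu>0$, the solution of \eqref{viscous} with smooth initial data $u_0$ satisfies
\[
2\nu\int_0^tE(u_x)\,dt'\ge E(u_0)-C^2\Big(\abs\mu+\frac1t\Big)^2.
\]
In particular, if $u_0\neq0$ has mean zero, at least half of its energy is dissipated by the time $C\sqrt{2/E(u_0)}$.
\end{corollary}

\begin{proof}
Combine \eqref{energy} and \eqref{uniform}.
\end{proof}

\begin{remark}
Since $\nu=0$ is allowed in Theorem~\ref{thm:uniform}, a classical solution of the Wunsch or $\mu$-Wunsch equation stays bounded in $C^\alpha$ up to its blowup time. The symmetry $u\mapsto\lambda u(\lambda t,x)$ of \eqref{main} shows that $1/t$ is the best possible rate for a bound that is independent of the data.
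\end{remark}

\section{The inviscid limit}\label{sec:limit}

The bound \eqref{spacetime} prevents the energy from concentrating as $\nu\to0$. It does not prevent the energy from being carried by rapid oscillations of small amplitude. We exclude these by applying the monotonicity formula to the high frequencies alone.

Fix an even Schwartz function $J$ whose Fourier transform $\int J(h)e^{-ikh}dh$ takes values in $[0,1]$, equals $1$ for $\abs k\le\frac12$, and vanishes for $\abs k\ge1$. Let $P_\ell f=\int J(h)f(\cdot+\ell h)\,dh$. Then
\begin{equation}\label{mollify}
P_\ell f-f=\int J(h)\,\delta_{\ell h}f\,dh,\qquad\partial_xP_\ell f=-\frac1\ell\int J'(h)\,\delta_{\ell h}f\,dh.
\end{equation}
For a quadratic map $\mathcal A$ that commutes with translations, expanding the squares gives the identity of Constantin, E and Titi~\cite{CET}:
\begin{equation}\label{CET}
P_\ell\mathcal A(f)-\mathcal A(P_\ell f)=\int J(h)\,\mathcal A(\delta_{\ell h}f)\,dh-\mathcal A(f-P_\ell f).
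\end{equation}

\begin{theorem}\label{thm:limit}
Let $u_0\in H^{1/2}(S^1)$ have mean $\mu$, and let $\nu_n>0$ tend to zero. Let $u^n$ solve \eqref{viscous} with viscosity $\nu_n$, for smooth initial data of mean $\mu$ that converge to $u_0$ in $H^{1/2}$. Then there is a global weak solution $u$ with $u(0)=u_0$ such that, along a subsequence,
\[
u^n\to u\quad\text{strongly in }L^2_{\mathrm{loc}}\big([0,\infty);H^{1/2}(S^1)\big)\text{ and locally uniformly on }(0,\infty)\times S^1.
\]
The solution $u$ satisfies \eqref{uniform} and \eqref{spacetime} for all $0<t\le t'$. Moreover $E(u(t'))\le E(u(t))$ for $t=0$ and for almost every $t>0$, and all $t'\ge t$.
\end{theorem}

\begin{proof}
By \eqref{energy} and \eqref{ueq}, the sequence $u^n$ is bounded in $H^{1/2}$ and $u^n_t$ is bounded in $H^{-2}$, uniformly in time. A subsequence therefore converges in $C([0,T];L^2)$, for every $T$, to a weakly continuous curve $u$ in $H^{1/2}$. By \eqref{uniform}, both $u^n$ and $Hu^n$ converge locally uniformly for $t>0$. The bounds \eqref{uniform} and \eqref{spacetime} pass to $u$ by Fatou's lemma. By Helly's theorem we may also assume that the monotone functions $c_n=E(u^n)/2\pi$ converge pointwise to a function $c$.

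It suffices to prove strong convergence in $L^2([t_1,t_2];H^{1/2})$ whenever $0<t_1<t_2$. Indeed, the energy bound then extends this to $t_1=0$, the continuity of $\cF$ shows that $u$ is a weak solution, and the energy inequality follows from \eqref{energy}.

Let $\Omega=[t_1,t_2]\times S^1$, and let $v^n$ and $v$ be the Hilbert transforms of $u^n$ and $u$ in the rotating frame of \eqref{vglobal}. We write $\norm\cdot_p$ for the norm of $L^p(\Omega)$ and set
\[
\norm z_D=\norm{D[z]^{1/2}}_4,\qquad\norm z_E=\norm{D[z]^{1/2}}_2.
\]
Up to a constant, $\norm z_D$ is the norm of $h^{-1}\delta_hz$ in $\mathcal X=L^4(\Omega;L^2(dh))$. It is bounded along the sequence $v^n$ by \eqref{spacetime}. The product rule for $\delta_h$ gives
\begin{equation}\label{product}
\norm{ab}_E\le\norm a_4\norm b_D+\norm b_4\norm a_D.
\end{equation}

\smallskip\noindent\textbf{Step 1. The defect.}
Let $R$ be the weak limit of $D[v^n-v]$ in $L^2(\Omega)$ along any further subsequence. We must show that $R=0$. The functions $h^{-1}\delta_h(v^n-v)$ are bounded in $\mathcal X$ and tend to zero uniformly away from $h=0$, so they tend to zero weakly in $\mathcal X$. Hence
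\begin{equation}\label{defect}
D[v^n-z]\rightharpoonup R+D[v-z]\quad\text{in }L^2(\Omega)\qquad\text{whenever }\norm z_D<\infty.
\end{equation}
By \eqref{symbols}, each Fourier coefficient of $S[v^n]$ involves only finitely many modes of $v^n$, so $S[v^n]\rightharpoonup S[v]$. Consequently
\[
v_t=\cQ(v)-R+2\mu Hv+c.
\]

\smallskip\noindent\textbf{Step 2. The high frequencies.}
Let $g=P_\ell v$ and $f=v^n-g$. These functions are smooth in $x$ and absolutely continuous in $t$, and
\begin{equation}\label{feq}
f_t=\cQ(f)+q+\big((Hg)f_x+(Hf)g_x-2S(f,g)\big)+\big(2\mu Hf+\nu_nf_{xx}+\nu_ng_{xx}+c_n-c\big),
\end{equation}
where $q=\cQ(g)-P_\ell\cQ(v)+P_\ell R$. Below, the symbols $o$ and $O$ refer to letting first $n\to\infty$ and then $\ell\to0$.

Since $P_\ell$ is an approximate identity on $\mathcal X$, we have $\norm{v-g}_D\to0$. Averaging the triangle inequality over the points between $x$ and $x+h$ gives
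\[
\abs{\delta_hz(x)}\lesssim\abs h^{1/2}\big(D[z](x)^{1/2}+D[z](x+h)^{1/2}\big),
\]
so that $\norm{\delta_hz}_4\lesssim\abs h^{1/2}\norm z_D$. Approximating $v$ by its mollifications, we deduce that $\abs h^{-1/2}\norm{\delta_hv}_4$ is bounded and tends to zero with $h$. The same holds for $Hv$. From \eqref{mollify}, uniform convergence and Bernstein's inequality we now obtain
\begin{equation}\label{small}
\begin{gathered}
\norm f_\infty+\norm{Hf}_\infty=o(1),\qquad\norm f_4+\norm{Hf}_4=o(\ell^{1/2}),\qquad\norm f_D+\norm g_D=O(1),\\
\norm{g_x}_4+\norm{\Lambda g}_4+\ell\norm{g_{xx}}_4=o(\ell^{-1/2}),\qquad\norm{g_x}_D=\norm{\Lambda g}_D=O(\ell^{-1}).
\end{gathered}
\end{equation}
By \eqref{product} we also have $\norm{f^2}_E=o(\ell^{1/2})$.

We claim that $q\to R$ in $L^2(\Omega)$. Both $D[g]+S[g]$ and $P_\ell(D[v]+S[v])$ tend to $D[v]+S[v]$ in $L^2$. The function $P_\ell((Hv)^2)-(Hg)^2$ is $o(\ell)$ in $L^2$ by \eqref{CET}. Its frequencies are at most $2/\ell$, so its image under $\Lambda$ tends to zero. This proves the claim.

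\smallskip\noindent\textbf{Step 3. The monotonicity formula.}
Multiply \eqref{feq} by $\Theta=\Theta(f)=2D[f]+2\Lambda(f^2)$ and integrate over $\Omega$. The left side is the increment of $I(f)$, which is $o(1)$ by Corollary~\ref{cor:monotone}. By the same corollary, the term $\cQ(f)$ makes a nonnegative contribution. The last bracket in \eqref{feq} contributes $o(1)$, by that corollary, \eqref{small} and the bound $\nu_n\int_{t_1}^{t_2}E(f_x)\,dt=O(1)$. Since $\norm{\Lambda q}_2=O(\ell^{-1})$, we have $\int_\Omega f^2\Lambda q=o(1)$. Then \eqref{defect} gives
\[
\int_\Omega\Theta q=2\norm R_2^2+o(1).
\]
Thus $R=0$ will follow once we show that each of the three mixed terms contributes $o(1)$.

For the first, Lemma~\ref{lem:identities} gives $\Theta f_x=-2\partial_xS(f,f^2)$. By \eqref{sbound},
\[
\Big|\int_\Omega\Theta\,(Hg)f_x\Big|=2\Big|\int_\Omega S(f,f^2)\Lambda g\Big|\le4\norm f_D\norm{f^2}_E\norm{\Lambda g}_4=o(1).
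\]
Next let $\psi$ be either $(Hf)g_x$ or $f\Lambda g$. By \eqref{small} and \eqref{product} we have $\norm\psi_2=o(1)$ and $\norm\psi_E=O(\ell^{-1/2})$. Hence
\begin{equation}\label{psi}
\Big|\int_\Omega\psi D[f]\Big|+\Big|\int_\Omega\psi\Lambda(f^2)\Big|\le\norm\psi_2\norm f_D^2+\norm\psi_E\norm{f^2}_E=o(1).
\end{equation}
This handles the second mixed term.

For the third, note that $\norm{S(v-g,g)}_2\le2\norm{v-g}_D\norm g_D\to0$. Also $S(v^n-v,g)\to0$ in $L^2$ for fixed $\ell$, because $g$ has finitely many modes and the symbol of $S$ is bounded by the smaller frequency. Thus $\int_\Omega D[f]S(f,g)=o(1)$. Finally Lemma~\ref{lem:identities} gives
\[
2\int_\Omega\Lambda(f^2)S(f,g)=\int_\Omega f^2(f_xg_x-\Lambda f\Lambda g)=-\frac13\int_\Omega f^3g_{xx}-\int_\Omega f\Lambda g\,\big(D[f]+\tfrac12\Lambda(f^2)\big),
\]
which is $o(1)$ by \eqref{small} and \eqref{psi}. Therefore $R=0$, and $\norm{v^n-v}_E^2\to\int_\Omega R=0$.
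\end{proof}

\section{Continuation of geodesics}\label{sec:geodesics}

\subsection{Continuation by monotone maps}

For smooth $u_0$, equation \eqref{viscous} with $\nu=0$ has a smooth solution $U$ on a maximal interval $[0,T^*)$; see~\cite{EKW,BKP}. Its flow is the geodesic with initial velocity $u_0$. We work with lifts to $\RR$, and call a map $\eta\colon\RR\to\RR$ \emph{monotone} if it is nondecreasing and $\eta(x+2\pi)=\eta(x)+2\pi$.

\begin{theorem}
Let $u_0$ be smooth, and let $u$ be a weak solution given by Theorem~\ref{thm:limit}. Then $u=U$ on $[0,T^*)$. The geodesic extends to a family of monotone maps $\eta(t,\cdot)$, defined for all $t\ge0$, whose trajectories are $C^1$ and satisfy $\eta_t(t,x)=u(t,\eta(t,x))$ for every $t$ and $x$.
\end{theorem}

\begin{proof}
We use the standard relative energy argument; compare~\cite{BDS}. Let $\langle a,b\rangle=\int_{S^1}a\Lambda b$ and $z=u-U$. Polarizing $\langle\cF(a),a\rangle=0$ gives $2\langle\cF(U,z),U\rangle+\langle\cF(U),z\rangle=0$, which holds for $z\in H^{1/2}$ by density. Since $H$ is skew-symmetric,
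\[
\frac d{dt}\langle u,U\rangle=\langle\cF(u),U\rangle+\langle u,\cF(U)\rangle=\langle\cF(z),U\rangle.
\]
As $z$ has mean zero, the last term is bounded by $C_UE(z)$ on compact subintervals of $[0,T^*)$. The energy inequality now gives
\[
E(z(t))\le2E(u_0)-2\langle u(t),U(t)\rangle\le2C_U\int_0^tE(z),
\]
so $z=0$. It follows that $u$ is bounded and continuous on $[0,\infty)\times\RR$. Let $\eta(\cdot,x)$ be the largest solution of $\dot y=u(t,y)$ with $y(0)=x$, which exists by Peano's theorem. The maximum of two solutions is again a solution, so $\eta(t,\cdot)$ is monotone.
\end{proof}

\subsection{Nonexistence of a smooth continuation}

One might hope that some other weak solution behaves like the conservative solutions of the Hunter-Saxton equation, which have smooth flows. The next result applies to all weak solutions and rules this out.

\begin{theorem}\label{thm:rigid}
Let $u$ be a weak solution of mean zero on $[0,T)$, and let $\frac23<s<1$. Suppose that $\norm{\delta_hu(t)}_{L^3(S^1)}\le b(t)\abs h^s$ for all $h$ and almost every $t$, where $b\in L^3_{\mathrm{loc}}(0,T)$. Then $E(u(t))$ equals a constant $E$ on $(0,T)$, and either $E=0$ or $T\le\sqrt{24\pi^3/E}$.
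\end{theorem}

\begin{proof}
In this proof implied constants may depend on $s$. Let $v=Hu$ and $g=P_\ell v$. By \eqref{vglobal},
\[
g_t=\cQ(g)+q+\frac{E(u)}{2\pi},\qquad q=P_\ell\cQ(v)-\cQ(g).
\]
Since $H$ is bounded on $L^3$ and $L^{3/2}$, we have
\[
\norm{P_{\ell/4}\cQ(a)}_{L^{3/2}}\lesssim\ell^{-1}\norm a_{L^3}^2+\int\frac{\norm{\delta_ya}_{L^3}^2}{y^2}\,dy.
\]
For $a=\delta_{\ell h}v$ the right side is $O\big(b^2\ell^{2s-1}(1+h^2)\big)$, and for $a=v-g$ it is $O(b^2\ell^{2s-1})$. Because $q=P_{\ell/4}q$, the identity \eqref{CET} gives $\norm q_{L^{3/2}}\lesssim b^2\ell^{2s-1}$. For small $\ell$ we also have
\[
\norm{\Lambda g}_{L^3}\lesssim b\,\ell^{s-1},\qquad\norm{\Theta(g)}_{L^3}\lesssim\norm g_{L^\infty}\norm{\Lambda g}_{L^3},\qquad\norm g_{L^\infty}^2\lesssim E(u)\log(1/\ell).
\]
As $3s>2$, both $\int_{S^1}q\Lambda g$ and $\int_{S^1}q\Theta(g)$ tend to zero in $L^1_{\mathrm{loc}}(0,T)$. The first of these equals $\frac12\frac d{dt}E(g)$. Hence $E(u)$ is a constant $E$, and $E(g)\to E$ locally uniformly.

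Suppose that $E>0$. We have $I(g)^2\le4\norm g_{L^2}^2\norm{D[g]}_{L^2}^2\le4E\norm{D[g]}_{L^2}^2$. With $\lambda^2=24E^3/\pi$, Corollary~\ref{cor:monotone} therefore gives
\[
\frac d{dt}I(g)\ge\frac{I(g)^2+\lambda^2}{24E}-\varepsilon_\ell(t),
\]
where $0\le\varepsilon_\ell\to0$ in $L^1_{\mathrm{loc}}(0,T)$. Thus $\frac d{dt}\arctan(I(g)/\lambda)\ge\lambda/(24E)-\varepsilon_\ell/\lambda$. Integrating over compact subintervals and letting $\ell\to0$, we find $\lambda T/(24E)\le\pi$.
\end{proof}

\begin{corollary}
Let $u_0\ne0$ be smooth with mean zero. Suppose that $U$ extends to a weak solution $u$ on $[0,T)$, and that the geodesic extends to a family of monotone maps $\eta\in C^\infty([0,T)\times\RR)$ with $\eta_t=u\circ\eta$ almost everywhere on $\{\eta_x>0\}$. Then $T\le\sqrt{24\pi^3/E(u_0)}$.
\end{corollary}

\begin{proof}
The function $\eta_x$ is smooth and nonnegative. By Taylor's formula, on each compact subinterval of $(0,T)$ there is a constant $A$ with $\abs{\eta_{xt}}\le A\eta_x^{1/2}$. For $\xi\in C^\infty(S^1)$ and almost every $t$ in that subinterval, a change of variables gives
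\[
\Big|\int_{S^1}u\,\xi_x\Big|=\Big|\int_{S^1}\eta_t\,(\xi\circ\eta)_x\Big|=\Big|\int_{S^1}\eta_{xt}\,\xi\circ\eta\Big|\le\sqrt{2\pi}\,A\norm\xi_{L^2}.
\]
So $u$ is locally bounded in $H^1$, and $\norm{\delta_hu}_{L^3}^3\le\norm{\delta_hu}_{L^\infty}\norm{\delta_hu}_{L^2}^2\lesssim A^3\abs h^{5/2}$. Theorem~\ref{thm:rigid} applies with $s=\frac56$. The constant there is $E=E(u_0)$, because $u=U$ for small $t$.
\end{proof}

We close with some problems that these results leave open.
\begin{itemize}
\item Is the inviscid limit unique after blowup? Theorem~\ref{thm:limit} gives convergence only along subsequences.
\item What is the best exponent in Theorem~\ref{thm:uniform}? Stationary solutions formally have $u^2\omega$ locally constant. This leads to the cusp $u=-\sgn(x)\abs x^{1/3}$ and suggests that $\alpha$ cannot exceed the Kolmogorov exponent $\frac13$.
\item Can the maps $\eta(t,\cdot)$ be chosen continuous for all $t$? This would follow from forward uniqueness of the particle trajectories.
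\item The cancellation in Proposition~\ref{prop:cubic} uses the algebra of the Hilbert transform. Is there a substitute for the $\dot H^s$-metrics with $0<s<\frac12$?
\end{itemize}

\end{document}
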